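\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}

\title{THE OPTIMAL RADIUS IN THE ERD\H{O}S--P\'OSA THEOREM\\ FOR CYCLES THAT ARE FAR APART}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph contains either $k$ cycles at pairwise distance greater than $d\ge1$, or at most $2^kk^{\Oh(1)}$ balls of radius $2d-1$ that together meet all cycles. With radius $2d-2$, no number of balls depending only on $k$ and $d$ suffices. This answers a question of Dujmovi\'c, Joret, Micek, and Morin. The exponential dependence on $k$ is necessary at radius $2d-1$. In contrast, polynomially many balls suffice at radius $(2+\varepsilon)d$, and $\Oh(k\log k)$ balls suffice at radius $(3+\varepsilon)d$.
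\end{abstract}

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph without $k$ vertex-disjoint cycles can be turned into a forest by deleting $\Oh(k\log k)$ vertices. In the coarse version of this theorem, the cycles must be far apart and one deletes balls instead of vertices. Call a set of cycles a \emph{$d$-packing} if they are at pairwise distance greater than $d$. Call a pair of functions $(f,g)$ \emph{valid} if, for all integers $k,d\ge1$, every graph $G$ has either a $d$-packing of $k$ cycles or a set $X$ of at most $f(k)$ vertices such that $G-B_G(X,g(d))$ is a forest.\footnote{$B_G(X,r)$ is the set of vertices at distance at most $r$ from $X$. Graphs are finite and simple, and logarithms are binary.}

The existence of a valid pair was conjectured by Chudnovsky and Seymour (see~\cite{DJMM}) and by Ahn, Gollin, Huynh, and Kwon~\cite{AGHK}, who settled the case $k=2$ and showed that $\Oh(k\log k)$ balls of radius $1$ suffice when $d=1$. Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} proved the conjecture with $f(k)\in\Oh(k^{18}\polylog k)$ and $g(d)=19d$. Chudnovsky, Dujmovi\'c, Joret, Kaul, Micek, Morin, and Scott~\cite{CDJKMMS} then obtained $f(k)\in\Oh(k\log k)$ and $g(d)\in\Oh(d)$, also for long cycles, and showed that $g(d)\ge d$ is necessary. Albrechtsen, Bonamy, Bourneuf, and Davies~\cite{ABBD} used these results to prove the related conjecture of Georgakopoulos and Papasoglu~\cite{GP} on fat cycles.

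Dujmovi\'c et al.~\cite{DJMM} asked for the smallest possible function $g$ when $f$ is unrestricted, and remarked that they expected refinements of their proof to stay above $10d$. We show that the answer is $2d-1$.

\begin{thm}\label{thm:main}
There is a function $f(k)\in\Oh(2^kk^{13}\log^3k)$ such that, for all integers $k,d\ge1$, every graph $G$ has either a $d$-packing of $k$ cycles or a set $X$ of at most $f(k)$ vertices such that $G-B_G(X,2d-1)$ is a forest.
\end{thm}

\begin{thm}\label{thm:lower}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item For all integers $k\ge4$ and $d,N\ge1$, there is a graph with no $d$-packing of $k$ cycles in which no $N$ balls of radius $2d-1-\lceil d/2^{k-3}\rceil$ meet all cycles. This radius is $2d-2$ once $k\ge\log d+3$.
\item For every integer $k\ge7$ and $d=2^{k-3}$, there is a graph with no $d$-packing of $k$ cycles in which at least $2^{k-6}$ balls of radius $2d-1$ are needed to meet all cycles.
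\end{enumerate}
\end{thm}

Thus a function $g$ belongs to a valid pair if and only if $g(d)\ge2d-1$ for every $d\ge1$, and the best $f$ for $g(d)=2d-1$ is $2^{k+\Oh(\log k)}$. In particular, the optimal radius and the optimal number $\Oh(k\log k)$ of balls cannot be attained together. Slightly larger balls bring the number down sharply.

\begin{thm}\label{thm:tradeoff}
Let $k\ge2$ and $d\ge1$ be integers, let $0<\varepsilon\le1$, and let $G$ be a graph with no $d$-packing of $k$ cycles. Then the cycles of $G$ can be met by
\begin{enumerate}[label=\rm(\alph*)]
\item $\Oh(\varepsilon^{-1}k^9\log^2k)$ balls of radius $(2+\varepsilon)d$, and also by
\item $\Oh(\varepsilon^{-1}k\log k)$ balls of radius $(3+\varepsilon)d$.
\end{enumerate}
\end{thm}

\section{Tools}

The upper bounds use the Erd\H{o}s--P\'osa theorem itself.

\begin{thm}[Erd\H{o}s and P\'osa~\cite{EP}]\label{thm:EP}
There is a constant $c$ such that, for every integer $m\ge2$, every graph has either $m$ vertex-disjoint cycles or a set of at most $cm\log m$ vertices meeting all cycles.
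\end{thm}

They also use the Erd\H{o}s--Szekeres theorem~\cite{ES}: every sequence of $M^2+1$ real numbers has a weakly monotone subsequence with $M+1$ terms. The lower bounds use the following digraphs, which were built in~\cite{AHLNVW} from a result of Haight~\cite{Haight} in additive number theory. We have reversed all arcs relative to~\cite{AHLNVW}.

\begin{thm}[Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHLNVW}]\label{thm:digraph}
For all positive integers $m$ and $K$, there is a finite digraph that has no directed cycle of length at most $m+1$ and in which every set of at most $K$ vertices has a common out-neighbour.
\end{thm}

\section{Definitions and outline of the proof}

We write $\dist$ and $B$ for distances and balls in $G$. In this notation a subgraph stands for its vertex set, and the distance to the empty set is infinite. Two vertices or subgraphs are \emph{close} if their distance is at most $d$. The \emph{excess} of a graph $H$ is $|E(H)|-|V(H)|$. For vertices $u,v$ of a path $Q$, we write $uQv$ for the subpath between them, and call its length their distance \emph{along} $Q$. Throughout,
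\[
L:=8d.
\]

An \emph{$\eta$-net} of a path $P$ is a smallest set $N\subseteq V(P)$ with $V(P)\subseteq B(N,\eta)$. If $\eta\ge 0$ is an integer and $P$ has length $\ell$, then $|N|\le\ell/(\eta+1)+1$. Our processes maintain a set $X$ of centres. To \emph{mark} a path is to add an $\eta$-net of it to $X$.

Let $\cR$ be a set of paths of length at most $L$. A path $Q$ is \emph{$\cR$-taut} if, for every $R\in\cR$ with both ends on $Q$, these ends are at distance at most $L$ along $Q$.

Let $\cQ$ be a set of disjoint paths, let $Z$ be the union of their vertex sets, and let $\rho\ge0$ be an integer. For each $w\in B(Z,\rho)\setminus Z$, fix an edge from $w$ to a neighbour nearer to $Z$. The fixed edges and the paths in $\cQ$ form a forest $F$ on $B(Z,\rho)$. A \emph{$\rho$-ear} of $\cQ$ is the union of
\begin{itemize}
\item a path $uSv$, or a cycle $uSv$ with $u=v$, that is not a single edge of $F$, where $u,v\in B(Z,\rho)$ and $S$ is a possibly null path disjoint from $B(Z,\rho)$; and
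\item the two paths that follow the fixed edges from $u$ and from $v$ to $Z$.
\end{itemize}
We call $S$ the \emph{middle} of the ear and the last two paths its \emph{legs}. A leg is a shortest path from its \emph{top} ($u$ or $v$) to $Z$, and has length at most $\rho$. Its end in $Z$ is its \emph{root}, and the member of $\cQ$ containing the root is its \emph{base}. An ear is either a path or a cycle with a possibly trivial path attached. It shares no edge with the paths in $\cQ$, and its number of edges exceeds its number of vertices outside $Z$ by exactly one.

A \emph{frame} is built from an initial set $\cQ$ of disjoint paths in steps of two kinds. A \emph{free step} adds to $\cQ$ a path disjoint from its members. An \emph{ear step} chooses a $\rho$-ear of the current $\cQ$, for some $\rho$, and adds its middle to $\cQ$ unless the middle is null. The frame is the union of the paths in $\cQ$ and the chosen ears.

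We now sketch the upper bounds. As long as some cycle avoids the balls around $X$, we use it to add a taut path or an ear to a frame, and we mark the short paths involved. A frame with many ears and few close pairs of parts contains a large $d$-packing. Building such a frame goes back to Simonovits~\cite{Sim}; adding ears away from a growing set of balls is the strategy of~\cite{AGHK}; and legs taken from a breadth-first forest are used in~\cite{DJMM,CDJKMMS}. With radius just above $3d$ we can keep the paths of $\cQ$ more than $2d$ apart, and Theorem~\ref{thm:tradeoff}(b) follows quickly.

With radius $2d-1$ we can only keep them about $d$ apart, so a leg may be close to many of them. We turn this to our advantage. If two paths of $\cQ$ are joined by many short paths, then we obtain a long list of cycles such that any short path found later is close to at most two of them. We store the list and begin a new round. After $k$ rounds, we choose one cycle from each list, going backwards. Since only nets of the short paths are put in $X$, each round needs a safety margin twice as large as the preceding one. This is the source of the factor $2^k$.

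\section{The Proof}

\begin{lem}\label{lem:parts}
Let $n\ge2$ and $\Delta\ge1$. Let $H$ be a subgraph of $G$ with maximum degree at most $4$ and excess at least $n/2$. Suppose that $V(H)$ is covered by a family of at most $6n$ paths of $H$, called parts, each containing at most three vertices of degree more than $2$ in $H$. If at most $\Delta n$ pairs of parts are close, then $G$ has a $d$-packing of $\Omega(n/(\Delta\log n))$ cycles.
\end{lem}

\begin{proof}
Deleting the vertices of a part from a subgraph of $H$ lowers the excess by at most $7$. Indeed, if we delete them in order, then each vertex $v$ costs at most $\deg_H(v)-2$, except that the first may cost one more. Also, a part meets at most three members of any family of disjoint cycles of $H$, since a cycle meeting the part contains either the whole part or one of its vertices of degree more than $2$.

Call a part \emph{heavy} if it is close to more than $200\Delta$ other parts. There are at most $n/100$ heavy parts. Delete their vertices; the excess is still at least $0.43n$.

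Repeat the following while the current graph has excess at least $n/4$. Forests have excess at most $0$, and deleting a vertex lowers the excess by at most $3$. So at least $n/12$ vertices are needed to meet all cycles of the current graph, and by Theorem~\ref{thm:EP} it has $\Omega(n/\log n)$ disjoint cycles. One of them, $C$, meets $\Oh(\log n)$ parts, none of which is heavy. Put $C$ in the packing, and delete the vertices of these parts and of all parts close to them. This removes every vertex close to $C$ and lowers the excess by $\Oh(\Delta\log n)$. Hence there are $\Omega(n/(\Delta\log n))$ repetitions.
\end{proof}

\begin{lem}\label{lem:frame}
Let $n\ge2$ and $\Delta\ge1$. Consider a frame with $n$ ear steps, in which the number of initial paths plus the number of free steps is at most $n/2$. Suppose that the following hold.
\begin{enumerate}[label=\rm(F\arabic*)]
\item No two paths of $\cQ$ are close, no leg is close to a path added at a later step, and legs from different steps are at distance more than $d/2$.
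\item Any two close vertices of a path $Q\in\cQ$ are at distance at most $L$ along $Q$.
\item For each leg, the vertices that are close to it and lie on paths present in $\cQ$ before its step are covered by $\Delta$ subpaths of these paths, each of length at most $L$.
\item At most $\Delta n$ pairs of legs from different steps are close.
\end{enumerate}
Then $G$ has a $d$-packing of $\Omega(n/(\Delta\log n))$ cycles.
\end{lem}

\begin{proof}
Let $H$ be the frame. By (F1), everything added in a step is disjoint from the legs of earlier steps. So each ear raises the excess by one, while each initial path and each free step lowers it by one. Thus $H$ has excess at least $n/2$. A vertex is a root in at most one step, and gains at most two edges in that step. Hence $H$ has maximum degree at most $4$. Its only vertices of degree more than $2$ are roots and vertices at which the two legs of an ear merge.

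Cut the paths of $\cQ$ at the roots into \emph{segments}. There are at most $|\cQ|+2n\le 7n/2$ segments. We apply Lemma~\ref{lem:parts} with the segments and the $2n$ legs as parts, so it suffices to show that $\Oh(\Delta n)$ pairs of parts are close.

By (F1), a subpath of length at most $L$ of a path in $\cQ$ contains the roots of $\Oh(1)$ legs, and therefore meets $\Oh(1)$ segments. By (F1) and (F2), each segment is close to $\Oh(1)$ segments. By (F1) and (F3), each leg is close to $\Oh(\Delta)$ segments outside the middle of its own ear. Each segment lies in the middle of at most one ear, which accounts for $\Oh(n)$ further pairs. Finally, at most $\Delta n+n$ pairs of legs are close.
\end{proof}

The next lemma supplies the steps. Its shortcutting argument is a variant of the rerouting lemmas in~\cite{DJMM,CDJKMMS}.

\begin{lem}\label{lem:step}
Let $\cQ$ be a set of disjoint paths with vertex set $Z$, let $\rho\ge0$ be an integer, let $\cR$ be a set of paths of length at most $L$, and let $D$ be a cycle. Then one of the following holds.
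\begin{enumerate}[label=\rm(\alph*)]
\item There are an $\cR$-taut path $Q\subseteq D-B(Z,\rho)$ and a path $R$ with both ends in $D-B(Z,\rho)$ such that $G[V(Q)\cup V(R)]$ contains a cycle. Moreover, $R\in\cR$ or $R$ is a single vertex.
\item There is a $\rho$-ear of $\cQ$ whose tops and middle lie in $D$, and whose middle is null or $\cR$-taut.
\end{enumerate}
\end{lem}

\begin{proof}
If $D$ avoids $B(Z,\rho)$, let $S$ be $D$ minus an edge. If $S$ is $\cR$-taut, then (a) holds with $Q=S$ and with $R$ a vertex of $S$. If $D$ meets $B(Z,\rho)$, take an edge of $D$ outside the forest $F$, and extend it along $D$ in both directions until each end is in $B(Z,\rho)$. This gives a $\rho$-ear; let $S$ be its middle. If $S$ is null or $\cR$-taut, then (b) holds.

In the remaining cases, $S$ is a path in $D-B(Z,\rho)$ that is not $\cR$-taut. Choose $R\in\cR$ with ends $a,b$ on $S$ such that $aSb$ has length more than $L$ and, subject to this, is as short as possible. Then $Q:=aSb-b$ is $\cR$-taut. The paths $R$ and $aSb$ have the same ends and different lengths, so their union contains a cycle. Hence (a) holds.
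\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
Let $\eta:=\lfloor\varepsilon d\rfloor$, let $\cR$ be the set of all paths of length at most $2d$, and start with $X$ and $\cQ$ empty. While $G-B(X,3d+\eta)$ has a cycle $D$, apply Lemma~\ref{lem:step} with $\rho=2d$. In outcome (a), add $Q$ in a free step and mark $R$. In outcome (b), make an ear step and mark both legs. The paths of $\cQ$ are at pairwise distance more than $2d$. Everything found in a step lies in $B(D,2d)$, so it is not close to any previously marked path.

The cycle found in a free step lies within distance $d$ of $D-B(Z,2d)$, so it is not close to any earlier path of $\cQ$ either. These cycles therefore form a $d$-packing, and there are fewer than $k$ free steps.

Let $n:=\lceil Ck\log k\rceil$ for a large constant $C$, and suppose that the process makes $n$ ear steps. Conditions (F1), (F2) and (F4) are immediate. For (F3), suppose that a vertex $x$ of a leg with root $q$ is close to a vertex $v\in Z$. The leg is a shortest path to $Z$, so $\dist(x,q)\le d$ and $\dist(v,q)\le2d$. Thus $v$ lies on the base of the leg and, by tautness, within distance $L$ of $q$ along it. So Lemma~\ref{lem:frame} applies with $\Delta=2$ and gives a $d$-packing of $k$ cycles, a contradiction.

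Hence the process stops after fewer than $n+k$ steps, each of which adds $\Oh(1/\varepsilon)$ vertices to $X$.
\end{proof}

We turn to the main upper bound. For $k\ge2$ and a sufficiently large absolute constant $C$, put
\[
M:=32k,\qquad n:=\lceil Ck^3\log k\rceil,\qquad J:=k(n+M).
\]

\begin{thm}\label{thm:technical}
Let $k\ge2$, $d\ge1$ and $\eta$ be integers with $0\le\eta\le d/(2^{k+3}J)$, and let $G$ be a graph with no $d$-packing of $k$ cycles. Then there is a set $X$, which is a union of $\eta$-nets of $\Oh(k^9\log^2k)$ paths of length at most $16d$, such that $G-B(X,2d-1)$ is a forest.
\end{thm}

\begin{proof}
Define
\[
\lambda_i:=2^{i-1}\eta\quad(1\le i\le k),\qquad \gamma:=2^k\eta,\qquad \rho_j:=d+(J-j)\gamma\quad(1\le j\le J).
\]
Then $\eta\le\lambda_i\le\gamma/2\le d/16$ and $d\le\rho_j\le9d/8$.

A vertex or subgraph is \emph{$X$-remote} if its distance from $X$ is at least $2d$. It is \emph{$(X,\lambda)$-clear} if this distance is greater than $d+\lambda$. Both properties are preserved when $X$ shrinks, and remote implies $(X,\gamma)$-clear. Let $\cR(X,\lambda)$ be the set of $(X,\lambda)$-clear paths of length at most $L$. The triangle inequality gives the following.
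\begin{itemize}
\item[$(\star)$] If a walk of length at most $\ell$ has ends at distances at least $a$ and $b$ from $X$, then all its vertices are at distance at least $(a+b-\ell)/2$ from $X$. In particular, a walk of length at most $d$ from an $X$-remote vertex to an $(X,2\lambda)$-clear vertex is $(X,\lambda)$-clear.
\end{itemize}

\medskip\noindent\emph{The process.}
Start with $X=\emptyset$. This set only grows, and only by marking. There are at most $k$ rounds. If round $i$ is completed, it outputs a list of $M$ cycles and a set $\cK_i$ of at most $M$ paths.

Let $X_i$ be the value of $X$ at the start of round $i$. The round builds a frame, starting from $\cQ:=\cK_1\cup\dots\cup\cK_{i-1}$. These paths are \emph{old}, and those added during the round are \emph{new}. A \emph{connector} from a new path $Q$ to another new path $Q'$ is a path in $\cR(X_i,\lambda_i)$ that starts on $Q$ and ends on $Q'$. Steps are numbered consecutively through all rounds, and step $j$ is as follows.
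\begin{enumerate}
\item If $G-B(X,2d-1)$ is a forest, stop the whole process. Otherwise, take an $X$-remote cycle $D$ and apply Lemma~\ref{lem:step} with $\rho=\rho_j$ and $\cR=\cR(X,\lambda_i)$.
\item In outcome (a), add $Q$ in a free step and mark $R$. In outcome (b), make an ear step and mark both legs. If a path $Q$ was added to $\cQ$, let $X_Q$ be the value of $X$ at the start of this step, and let $\lambda_Q:=\lambda_i$.
\item Consider each ordered pair $(Q,Q')$ of distinct new paths, one of which was just added. If there are $M^2+1$ connectors from $Q$ to $Q'$ whose first vertices are pairwise more than $2L$ apart along $Q$, finish the round by rule~II below. Otherwise, the first vertices of all connectors from $Q$ to $Q'$ are covered by at most $M^2$ subpaths of $Q$ of length at most $2L$. Mark these subpaths.
\item If the round has now made $M$ free steps, finish it by rule~I below.
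\end{enumerate}

\noindent\emph{Rule I.} Output the $M$ cycles given by outcome (a) in the free steps of the round. Let $\cK_i$ consist of the paths added in those steps.

\smallskip\noindent\emph{Rule II.} By the Erd\H{o}s--Szekeres theorem, $M+1$ of the given connectors can be labelled $R_0,\dots,R_M$ so that their first vertices $a_0,\dots,a_M$ appear in this order along $Q$, and their last vertices $b_0,\dots,b_M$ are weakly monotone along $Q'$. For $1\le t\le M$, consider the closed walk formed by $a_{t-1}Qa_t$, $R_t$, $b_tQ'b_{t-1}$ and $R_{t-1}$. Since $a_{t-1}Qa_t$ has more than $2L$ edges, the walk uses one of them exactly once, so it contains a cycle. Output these $M$ cycles and let $\cK_i:=\{Q,Q'\}$. For $0\le t\le M$, mark $R_t$, the subpath of $Q$ consisting of the vertices within distance $L$ of $a_t$ along $Q$, and the corresponding subpath of $Q'$ around $b_t$.

\medskip
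We interrupt the process if some round makes $n$ ear steps, so that $j\le J$ always holds. Claim~\ref{clm:ears} will show that this never happens.

Each path $Q\in\cQ$ is $X_Q$-remote. Call a walk \emph{$Q$-clear} if it is $(X_Q,\lambda_Q)$-clear. Tautness gives:
\begin{itemize}
\item[(T)] If a $Q$-clear walk of length at most $L$ joins two vertices of $Q$, then they are at distance at most $L$ along $Q$.
\end{itemize}
At the start of each step of round $i$, and at its end if rule~I is used, item~3 guarantees:
\begin{itemize}
\item[(S)] If an $(X_i,\lambda_i)$-clear walk of length at most $L$ joins two distinct new paths, then both its ends lie in $B(X,\eta)$.
\end{itemize}

\begin{clm}\label{clm:contact}
Let $P$ be a path of length at most $2d$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $Q\in\cQ$ and $P$ is $(X_Q,2\lambda_Q)$-clear, then the vertices of $Q$ close to $P$ lie in a subpath of $Q$ of length at most $L$.
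\item If {\rm(S)} holds in round $i$ and $P$ is $(X,2\lambda_i)$-clear, then $P$ is close to at most one new path.
\end{enumerate}
\end{clm}

\begin{clmproof}
Any two vertices close to $P$ are joined by a walk of length at most $4d$, made of a subpath of $P$ and two paths of length at most $d$. In (a), this walk is $Q$-clear by $(\star)$, so (T) applies. In (b), suppose that the two vertices lie on distinct new paths. New paths are $X_i$-remote, so the walk is $(X_i,\lambda_i)$-clear by $(\star)$. By (S), its ends lie in $B(X,\eta)$. Then $\dist(P,X)\le d+\eta\le d+2\lambda_i$, a contradiction.
\end{clmproof}

\begin{clm}\label{clm:ears}
No round makes $n$ ear steps.
\end{clm}

\begin{clmproof}
Suppose that round $i$ does. The number of old paths plus the number of its free steps is at most $kM\le n/2$. We verify (F1)--(F4) for its frame with $\Delta\in\Oh(k^2)$. Lemma~\ref{lem:frame} then gives a $d$-packing of $\Omega(n/(k^2\log n))$ cycles. For large $C$ this is at least $k$, a contradiction.

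\smallskip\noindent\emph{Conditions} (F1) \emph{and} (F2).
A path added in step $j$ is at distance more than $\rho_j\ge d$ from all paths then in $\cQ$. It is at distance at least $2d-\eta>d$ from all previously marked paths. The top of a leg is $X$-remote, where $X$ is taken at the start of its step, so the leg is at distance at least $7d/8$ from $X$. Hence it is at distance at least $7d/8-\eta>d/2$ from the legs of earlier steps. This proves (F1). Condition (F2) follows from $(\star)$ and (T).

For the other two conditions we use the following consequence of $(\star)$. If $Q$ is the base of a leg $A$, or was created before that base, then both ends of $A$ are $X_Q$-remote, so
\begin{equation}\label{eq:leg}
\dist(A,X_Q)\ge 2d-\tfrac{9}{16}d=\tfrac{23}{16}d>d+2\lambda_Q.
\end{equation}

\noindent\emph{Condition} (F3).
Let $A$ be a leg from step $j$, with top $u$, root $q$ and base $Q_0$. Take $X$ and $\cQ$ at the start of step $j$. By \eqref{eq:leg} and Claim~\ref{clm:contact}(a), the vertices of $Q_0$ close to $A$ lie in one subpath of length at most $L$.

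Let $A^+$ be the subpath formed by the vertices within distance $d-1-\gamma$ of $u$ along $A$. Since $u$ is $X$-remote, $A^+$ is $(X,\gamma)$-clear. Suppose that $x\in V(A)$ is close to some $Q\in\cQ\setminus\{Q_0\}$. The later of $Q$ and $Q_0$ was created in a step $j'<j$, when the other was in $\cQ$. Thus $\dist(Q,Q_0)\ge\rho_{j'}+1\ge\rho_j+\gamma+1$, and so $\dist(x,q)\ge\rho_j+\gamma+1-d$. As $A$ has length at most $\rho_j$, this shows that $x$ lies on $A^+$.

By Claim~\ref{clm:contact} applied to $A^+$, each such $Q$ contributes one subpath of length at most $L$, and at most one such $Q$ is new. Hence $kM+2$ subpaths suffice.

\smallskip\noindent\emph{Condition} (F4).
Let $A$ and $A'$ be close legs, where $A$ comes from a later step than $A'$. Take $X$ at the start of the step of $A$, and let $q$ be the root of $A$. Let $R$ be a path of length at most $d$ from a vertex $x$ of $A$ to $A'$. Since $A'$ is marked, $\dist(x,X)\le d+\eta$. So $x$ is at distance at least $d-\eta$ from the top of $A$, and therefore $\dist(x,q)\le d/8+\eta\le d/4$.

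Let $Q$ be the earlier of the bases of $A$ and $A'$, or their common base. Then $q$ is $X_Q$-remote, so $\dist(x,X_Q)\ge7d/4$, and \eqref{eq:leg} holds for both legs. By $(\star)$,
\[
\dist(R,X_Q)\ge\tfrac12\left(\tfrac74+\tfrac{23}{16}-1\right)d=\tfrac{35}{32}d>d+\lambda_Q.
\]
Thus $A\cup R\cup A'$ is $Q$-clear. If the two bases were distinct and both new, then (S) would give $q\in B(X,\eta)$, whereas $\dist(q,X)\ge7d/8$. So $Q$ is old or is the base of both legs.

We can therefore name the two legs $A_1$ and $A_2$ so that the following hold. The base $Q$ of $A_2$ is old or is the base of $A_1$; the leg $A_1$ is $Q$-clear; and a $Q$-clear walk of length at most $17d/8$ joins $A_1$ to the root of $A_2$. Now fix $A_1$ and $Q$. The roots of all possible legs $A_2$ are pairwise joined by $Q$-clear walks of length at most $2\cdot17d/8+9d/8\le L$. By (T), they lie in a subpath of $Q$ of length at most $L$, so by (F1) there are $\Oh(1)$ such legs. There are $2n$ choices for $A_1$ and at most $kM+1$ for $Q$, which proves (F4).
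\end{clmproof}

If round $i$ is completed, let $X_{i+1}$ be the value of $X$ at its end. Every cycle that it outputs has all its vertices on paths of $\cK_i$ and on at most two marked paths from $\cR(X_i,\lambda_i)$. We call the latter the \emph{shortcuts} of the cycle.

\begin{clm}\label{clm:robust}
Every $(X_{i+1},2\lambda_i)$-clear path $P$ of length at most $d$ is close to at most two of the $M$ entries of the list output by round $i$.
\end{clm}

\begin{clmproof}
Since $2\lambda_i\ge\eta$, the path $P$ is not close to any path marked by the end of round $i$. In particular, it is not close to any shortcut from that round. Under rule~I, the claim now follows from Claim~\ref{clm:contact}(b).

Under rule~II, suppose that $P$ is close to a vertex $v$ of $a_{t-1}Qa_t$ and to a vertex $v'$ of $a_{t'-1}Qa_{t'}$, where $t<t'$. Then $a_t$ lies on $vQv'$, which has length at most $L$ by Claim~\ref{clm:contact}(a). So $v$ lies on a marked path, a contradiction. Thus $P$ is close to $a_{t-1}Qa_t$ for at most one $t$. The same argument applies to the paths $b_{t-1}Q'b_t$.
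\end{clmproof}

Suppose that all $k$ rounds are completed. For $i=k,k-1,\dots,1$, we choose a cycle $C_i$ from the list of round $i$ as follows. The shortcuts of $C_{i+1},\dots,C_k$ are $(X_{i+1},2\lambda_i)$-clear, because $\lambda_{i+1}=2\lambda_i$. They are covered by at most $16(k-1)$ of their subpaths of length at most $d$. Since $32(k-1)<M$, Claim~\ref{clm:robust} lets us choose $C_i$ close to none of these shortcuts.

For $i'>i$, the paths of $\cK_{i'}$ are not close to those of $\cK_i$, which were in $\cQ$ throughout round $i'$. They are also $X_{i+1}$-remote, so they are not close to the shortcuts of $C_i$. Hence $C_1,\dots,C_k$ form a $d$-packing, a contradiction.

The process therefore stops in item~1, with $G-B(X,2d-1)$ a forest. It makes at most $J$ steps, each of which marks $\Oh(nM^2)$ paths of length at most $2L=16d$. Finally, $JnM^2\in\Oh(k^9\log^2k)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}(a)]
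The case $k=1$ of Theorem~\ref{thm:main} is trivial. For $k\ge2$, apply Theorem~\ref{thm:technical} with $\eta:=\lfloor d/(2^{k+3}J)\rfloor$. Each net then has $\Oh(2^kJ)=\Oh(2^kk^4\log k)$ vertices, which gives Theorem~\ref{thm:main}.

For Theorem~\ref{thm:tradeoff}(a), take $\eta:=0$, so that $X$ is the union of the vertex sets of the paths. Replace each path by an $\lfloor\varepsilon d\rfloor$-net, which has $\Oh(1/\varepsilon)$ vertices. This increases the required radius by at most $\varepsilon d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Complete graphs prove part (a) for $d=1$, so assume $d\ge2$. Both parts come from one construction. We start with long cycles that are pairwise joined by paths of length $d$. These paths create new cycles, which we make pairwise close by adding a second generation of paths, and so on. Each generation reaches further from the original cycles, at distances about $d/2$, $3d/4$, $7d/8$, and so on. The digraph of Theorem~\ref{thm:digraph} decides which paths to add, so that a few balls cannot meet all the original cycles. The first generation resembles the example for $g(d)\ge d$ in~\cite{CDJKMMS}. Attaching a vertex to every gap left by earlier attachments is reminiscent of a construction of Bonamy et al.~\cite{BBDEGHTW}.

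Let $m:=k-3$ and $\delta_\ell:=\lceil d/2^\ell\rceil$. Let $\Gamma$ be a digraph with the properties in Theorem~\ref{thm:digraph} for $m$ and $K:=N(4d+m+2)$. We write $a\to b$ if $(a,b)$ is an arc of $\Gamma$.

\medskip\noindent\emph{Rings and links.}
For each $a\in V(\Gamma)$, take a cycle $C_a$, called a \emph{ring}. The rings are disjoint. We will place distinct \emph{attachment points} on them. Once this is done, each stretch of a ring between consecutive attachment points is made a path of length $4d$.

A \emph{link} $e$ is a path of length $d$ with new internal vertices. It runs from its \emph{start} to its \emph{foot}, which is a new attachment point on a ring $C_{t(e)}$. Let $e[i]$ be the vertex of $e$ at distance $i$ from the foot along $e$. Each link has a \emph{generation} $\ell\in\{1,\dots,m\}$, an \emph{apex} $e[d-\delta_\ell]$, and a set $\tau(e)\subseteq V(\Gamma)$. An \emph{$\ell$-gap} is a stretch of a ring between consecutive attachment points of links of generation at most $\ell$. The links are as follows.
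\begin{itemize}
\item For each pair $\{a,b\}$ of distinct vertices of $\Gamma$, add one link $e$ of generation $1$ between new attachment points on $C_a$ and $C_b$, in either direction. Put $\tau(e):=\{a,b\}$.
\item Let $e$ be a link of generation $\ell<m$. For each $a$ with an arc to some vertex of $\tau(e)$, and each $\ell$-gap of $C_a$, add a link $e'$ of generation $\ell+1$ from the apex of $e$ to a new attachment point inside this gap. Put $\tau(e'):=\tau(e)\cup\{a\}$.
\end{itemize}
The components of the union of all links are trees, called \emph{link trees}. Each contains exactly one link $e$ of generation $1$, and we call $\tau(e)$ its \emph{seed}. Every link tree $T$ has the following two properties.
\begin{enumerate}[label=(L\arabic*)]
\item If $T$ meets $C_a$, then $\Gamma$ has a directed walk of length at most $m-1$ from $a$ to the seed of $T$.
\item Let $e\subseteq T$ be a link of generation $\ell$. Every path in $T$ from the apex of $e$ to a ring $C_a$ has length at least $d-\delta_\ell$. If its length is less than $d$, then $a\in\tau(e)$.
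\end{enumerate}
Both follow by induction on the generation. For (L2), a path that does not contain a whole link either follows $e$ to its foot or follows $e$ to its start. In the second case, its length is $\delta_1\ge d-\delta_1$ if $\ell=1$, and at least $\delta_\ell+d-\delta_{\ell-1}\ge d-\delta_\ell$ if $\ell>1$.

\medskip\noindent\emph{Bridges and the hub.}
A \emph{bridge} is a path of length $d$ with new internal vertices that joins internal vertices of two links. For distinct links $e,e'$ of the same generation $\ell$, add bridges as follows.
\begin{itemize}
\item If $\ell<m$, and $\Gamma$ has no arc from $t(e)$ to $\tau(e')$ and none from $t(e')$ to $\tau(e)$, join the apexes of $e$ and $e'$ by a bridge.
\item If $\ell=m$, join $e$ and $e'$ by one bridge, called a \emph{final bridge}. Its ends will be specified later. Each of them will be at distance at least $\lfloor d/2\rfloor$, within its link tree, from every ring.
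\end{itemize}
By (L2), the ends of the other bridges satisfy the same distance condition.

On each bridge, choose a \emph{gate} at distance at least $\lfloor d/2\rfloor$ from both ends along the bridge. Let $q$ be at least the number of bridges. The \emph{hub} is the graph on $\{1,\dots,q\}^d$ in which two vectors are adjacent if they differ in exactly one coordinate. Identify the gates with distinct constant vectors. This completes the graph $G$.

The hub has diameter at most $d$. Within the hub, distinct gates are at distance $d$, and each vertex is at distance less than $d$ from at most $d$ gates. A path that leaves a link tree and later reaches a link tree contains a whole $m$-gap, a whole bridge, or a path in the hub between distinct gates. Hence:
\begin{enumerate}[label=(L3)]
\item Every path of length less than $d$ between vertices of link trees lies in a single link tree.
\end{enumerate}

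\begin{clm}
$G$ has no $d$-packing of $k=m+3$ cycles.
\end{clm}

\begin{clmproof}
We divide the cycles into $m+2$ classes, each consisting of pairwise close cycles. The cycles meeting the hub form one class. All other cycles use no edge of a bridge. The rings form a second class.

A remaining cycle belongs to class $\ell\in\{1,\dots,m\}$ if $\ell$ is the largest generation of a link whose edges it uses. Such a cycle contains a whole link $e$ of generation $\ell$, together with an $\ell$-gap of $C_{t(e)}$. Consider two cycles of class $\ell$, with corresponding links $e$ and $e'$. If $e=e'$, or if a bridge joins $e$ and $e'$, then the cycles are close. Otherwise $\ell<m$ and, by symmetry, there is an arc from $t(e)$ to $\tau(e')$. Then a link of generation $\ell+1$ joins the apex of $e'$ to the gap contained in the first cycle, so again the cycles are close.
\end{clmproof}

It remains to find a ring that avoids a given set of balls of radius less than $2d$. Suppose that a centre $x$ lies inside an $m$-gap, and let $x^*$ be a nearest end of that gap. Every ring met by the ball around $x$ is also met by the ball of the same radius around $x^*$. So we assume from now on that no centre lies inside an $m$-gap.

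For a centre $x$, a link tree is \emph{local} to $x$ if
\begin{itemize}
\item it is at distance less than $d/2$ from $x$; or
\item it contains an end of a bridge having $x$ as an internal vertex; or
\item $x$ is in the hub, and the tree contains an end of a bridge whose gate is at distance less than $d$ from $x$ within the hub.
\end{itemize}
By (L3), at most one tree is of the first kind, so at most $2d+1$ trees are local to $x$. Distinct apexes of generation $\ell$ in one link tree are at distance at least $2\delta_\ell$ in that tree. Since $2\delta_\ell-2<d$, (L3) shows that at most one link of generation $\ell$ has its apex in $B(x,\delta_\ell-1)$.

Let $S(x)$ consist of the vertices in the seeds of the trees local to $x$, together with $t(e)$ for each link $e$ of generation $\ell<m$ whose apex is in $B(x,\delta_\ell-1)$. Then $|S(x)|\le4d+m+1$. Put $r:=d+2\lfloor d/2\rfloor-1$. This is $2d-1$ for even $d$ and $2d-2$ for odd $d$.

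\begin{clm}\label{clm:final}
Let $w$ be a common out-neighbour of $S(x)$, and let $R$ be a shortest path from $x$ to $C_w$. If $R$ has length at most $r$, then $R$ ends with a whole final bridge followed by a path in a link tree.
\end{clm}

\begin{clmproof}
The path $R$ is too short to contain an $m$-gap, so it uses no edge of a ring. It ends in a link tree $T$ that meets $C_w$. This tree is not local to $x$, as otherwise (L1) would give a closed directed walk through $w$ of positive length at most $m$. In particular $x\notin V(T)$, so $R$ enters $T$ for the last time along a bridge $\beta$, and $x$ is not an internal vertex of $\beta$.

Hence $R$ contains the gate of $\beta$. The part of $R$ after this gate has length at least $2\lfloor d/2\rfloor$, so the part before it has length at most $d-1$. Suppose that $R$ arrives at the gate by an edge of the hub. The maximal subpath of $R$ in the hub that ends at this gate is too short to begin at another gate, so it begins at $x$. Then $T$ is local to $x$, a contradiction. Thus $R$ contains all of $\beta$.

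Suppose that $\beta$ is not final. Then $R$ crosses it from the apex $y$ of a link $e$ to the apex of a link $e'$, both of some generation $\ell<m$. The rest of $R$ lies in $T$ and has length less than $d$. By (L2), $w\in\tau(e')$ and this rest has length at least $d-\delta_\ell$. Therefore
\[
\dist(x,y)\le(2d-1)-d-(d-\delta_\ell)=\delta_\ell-1.
\]
So $t(e)\in S(x)$, and $t(e)\to w\in\tau(e')$. But then no bridge was added between $e$ and $e'$, a contradiction.
\end{clmproof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let each final bridge join the apexes of its two links. Given a set $X$ of at most $N$ centres, let $w$ be a common out-neighbour of $\bigcup_{x\in X}S(x)$. By Claim~\ref{clm:final} and (L2), every $x\in X$ satisfies
\[
\dist(x,C_w)\ge\min\{r+1,\ d+(d-\delta_m)\}=2d-\delta_m.
\]
So $C_w$ avoids $B(X,2d-1-\delta_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
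Here $d=2^m$, so $r=2d-1$ and $\delta_{m-1}=2$. Let
\[
I:=\{d/2+2,\ d/2+6,\ \dots,\ d-2\}.
\]
Then $|I|=d/8=2^{k-6}$. Take $N:=|I|-1$. Before building $G$, replace each vertex of $\Gamma$ by $|I|$ copies, and each arc by all arcs between the corresponding copies. This creates no shorter directed cycles. Label the copies of each vertex with the elements of $I$, and write $\pi(w)$ for the label of $w$. Now every set of at most $K$ vertices has a common out-neighbour with any prescribed label.

For distinct links $e,e'$ of generation $m$, place the final bridge as follows. If $t(e)\to t(e')$, it joins $e[\pi(t(e'))]$ to $e'[d-2]$. If there is no arc between $t(e)$ and $t(e')$, it joins $e[d-2]$ to $e'[d-2]$. This is well defined because $\Gamma$ has no directed cycle of length at most $2$.

Call a vertex $e[i]$ \emph{special} if $e$ has generation $m$ and $i\in I$. Within its link tree, such a vertex is at distance $i>d/2$ from the foot of $e$. By (L2), it is at distance at least $(d-i)+(d-2)\ge d$ in that tree from every other attachment point. In particular, the ends of the final bridges satisfy the required distance condition.

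Let $X$ be a set of at most $N$ centres. Distinct special vertices are at distance at least $4$, by (L3). So for each $x\in X$, the ball $B(x,1)$ contains at most one special vertex $e[i]$. If it contains one, add $t(e)$ to $S(x)$ and declare the label $i$ \emph{forbidden}. Since $|X|<|I|$, the set $\bigcup_{x\in X}S(x)$ has a common out-neighbour $w$ whose label is not forbidden.

Suppose that $\dist(x,C_w)\le2d-1$ for some $x\in X$. By Claim~\ref{clm:final}, a shortest path from $x$ to $C_w$ crosses a final bridge from some $e[i]$ to some $e'[i']$, and then reaches $C_w$ within a link tree in fewer than $d$ steps. Hence $w=t(e')$ and
\[
\dist(x,e[i])\le d-1-i'<d/2.
\]
So the link tree of $e$ is local to $x$. By (L1), an arc $w\to t(e)$ would give a closed directed walk of positive length at most $m+1$, so there is no such arc. The placement rule now gives $i'=d-2$, and thus $\dist(x,e[i])\le1$. Therefore $i$ is forbidden and $t(e)\in S(x)$. The latter gives $t(e)\to w=t(e')$, so $i=\pi(w)$ by the placement rule. This contradicts the choice of $w$. Hence $C_w$ avoids $B(X,2d-1)$.
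\end{proof}

\section{Discussion}

Let $c^\star$ be the infimum of the constants $c$ such that $\Oh(k\log k)$ balls of radius $cd$ always suffice. Theorems~\ref{thm:lower} and~\ref{thm:tradeoff} give $2\le c^\star\le3$, and we have not been able to determine $c^\star$. We did not optimize the exponent $9$ in Theorem~\ref{thm:tradeoff}(a). However, our method stores $\Omega(k)$ cycles in each of $k$ rounds, so a near-linear bound at radius $(2+\varepsilon)d$ would need a different argument.

One can also fix $k$ and ask for the best radius as a function of $d$. For $k\ge4$, our results place it between $2d-\lceil d/2^{k-3}\rceil$ and $2d-1$. The exact value for fixed $k$ remains open.

\begin{thebibliography}{99}

\bibitem{AGHK}
J.~Ahn, J.~P. Gollin, T.~Huynh, and O.~Kwon.
A coarse Erd\H{o}s--P\'osa theorem.
In \emph{Proceedings of SODA 2025}, pages 3363--3381, 2025. arXiv:2407.05883.

\bibitem{ABBD}
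S.~Albrechtsen, M.~Bonamy, R.~Bourneuf, and J.~Davies.
The coarse Erd\H{o}s--P\'osa theorem, 2026. arXiv:2609.29414.

\bibitem{AHLNVW}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, and H.~Wu.
Large supports are required for well-supported Nash equilibria.
In \emph{APPROX/RANDOM 2015}, LIPIcs 40, pages 78--84, 2015. arXiv:1504.03602.

\bibitem{BBDEGHTW}
M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet, C.~Hilaire, S.~Thomass\'e, and A.~Wesolek.
Sparse graphs with bounded induced cycle packing number have logarithmic treewidth.
\emph{Journal of Combinatorial Theory, Series B}, 167:215--249, 2024.

\bibitem{CDJKMMS}
M.~Chudnovsky, V.~Dujmovi\'c, G.~Joret, R.~Kaul, P.~Micek, P.~Morin, and A.~Scott.
Far-apart Erd\H{o}s--P\'osa property of long cycles, 2026. arXiv:2607.12136.

\bibitem{DJMM}
V.~Dujmovi\'c, G.~Joret, P.~Micek, and P.~Morin.
Erd\H{o}s--P\'osa property of cycles that are far apart, 2024. arXiv:2412.13893.

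\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canadian Journal of Mathematics}, 17:347--352, 1965.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Mathematica}, 2:463--470, 1935.

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces, 2023. arXiv:2305.07456.

\bibitem{Haight}
J.~A. Haight.
Difference covers which have small $k$-sums for any $k$.
\emph{Mathematika}, 20:109--118, 1973.

\bibitem{Sim}
M.~Simonovits.
A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:191--206, 1967.

\end{thebibliography}

\end{document}
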